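\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Log}{\operatorname{Log}}

\begin{document}

\title[Principal parts of areas via nearest points]{Principal parts of areas of parabolic orbits\\ via nearest points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Resman proved that the coefficient of $\eps^2$ in the directed area of the $\eps$-neighborhood of a parabolic orbit is, up to an explicit constant, a sectorial solution of a cohomological equation. We give a short, self-contained proof. Each point of the neighborhood is sent to the nearest point of the orbit. The resulting cells are close to vertical slices of a disc, so the directed area is an average of partial sums of the orbit, and these sums telescope. The argument also produces the asymptotic expansion which defines the coefficient, with remainder $O(\eps^{5/2})$.
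\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation}
The formal class of a parabolic germ can be recovered from the $\eps$-neighborhoods of one orbit \cite{R1}. Looking for analytic information in the same data, Resman \cite{R2} studied the first coefficient in the expansion of their directed area that depends on the initial point. Her main theorem, \cite[Theorem 1]{R2}, identifies this coefficient with a sectorial solution of a cohomological equation.

The proof in \cite{R2} rests on the computations of \cite{R1}. Following Tricot, the neighborhood is split into a \emph{tail} of disjoint discs and a \emph{nucleus} of overlapping ones. One expands the index that separates them, shows that the nucleus is a union of crescents, finds the area and center of mass of each crescent, and replaces the resulting sums by integrals. The constant term is then matched with the solution of the equation by means of a sectorial normalization. We know of no other approach to this theorem. The later works \cite{MRRZ,KMRR} study tube functions of real orbits, and \cite{KMRR} reads the analytic invariants from a theta function of the orbit.

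Our proof needs none of these steps. A single estimate, \eqref{key} below, treats disjoint and overlapping discs together, and the constant $\pi/4$ comes from one elementary integral.

Decomposing a neighborhood by the nearest-point projection is a classical idea \cite{F}. For finite sets it gives weighted sums over Voronoi cells; see \cite[Section I]{CCM} and \cite{HKS}. Our exchange of sum and integral has a one-dimensional relative in \cite{KMRR}, where the tube function is written as the integral of a counting function. The series in Section~\ref{two} is the standard one, used in \cite[Proposition 1]{R2} and attributed there to Loray. What is new here is the comparison of cells with slices in Section~\ref{three}, and its use to bypass \cite{R1}.

\subsection{Definitions and main results}
As in \cite{R2}, we consider prenormalized germs of the model formal class, that is, holomorphic germs
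\begin{equation}\label{germ}
f(z)=z+z^2+z^3+O(z^4).
\end{equation}
The only dynamical result we quote is the Leau--Fatou flower theorem \cite[\S10]{M}, in the following form. There is a small domain $V_+\subset\C\setminus[0,\infty)$, the \emph{attracting petal}, such that $f(V_+)\subset V_+$ and all orbits in $V_+$ tend to $0$ tangentially to the negative axis. For each $\theta<\pi$, it contains a \emph{subsector} $\{|\arg(-z)|\le\theta,\ 0<|z|<r_\theta\}$. The \emph{repelling petal} $V_-\subset\C\setminus(-\infty,0]$ has the same properties for $f^{\circ-1}$ and the positive axis. We define $\log z$ using $\arg z\in(0,2\pi)$ on $V_+$, and $\arg z\in(-\pi,\pi)$ on $V_-$. The principal branch is written $\Log$.

For $z\in V_+$, put $z_n=f^{\circ n}(z)$, $n\ge0$, and let $S_\eps$ be the union of the open discs of radius $\eps$ centered at the $z_n$. Its \emph{directed area}, the product of its area and its center of mass, is
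$$
A^f(z,\eps)=\int_{S_\eps}\zeta\,dA(\zeta).
$$
The \emph{principal part} $H^f(z)$ is the coefficient of $\eps^2$ in the expansion of $A^f(z,\eps)$ as $\eps\to0$. Backward orbits define $A^{f^{\circ-1}}$ and $H^{f^{\circ-1}}$ on $V_-$. The cohomological equation in question is
\begin{equation}\label{coh}
H(z)-H(f(z))=\pi z.
\end{equation}
A solution on a petal is \emph{without constant term} if $H(z)+\pi\log z\to0$ as $z\to0$ in subsectors. The solutions used in \cite{R2} have this property, so by uniqueness they are the functions $H_\pm$ below.

\begin{theorem}[Principal parts of areas, {\cite[Theorem 1]{R2}}]\label{main}
Equation \eqref{coh} has unique analytic solutions without constant term, $H_+$ on $V_+$ and $H_-$ on $V_-$. For fixed $z$ in $V_+$, respectively $V_-$, as $\eps\to0$,
\begin{align*}
A^f(z,\eps)&=\frac\pi2\eps^2\log\eps+\Big(H_+(z)-\frac\pi4+i\pi^2\Big)\eps^2+O(\eps^{5/2}),\\
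A^{f^{\circ-1}}(z,\eps)&=-\frac\pi2\eps^2\log\eps+\Big(\pi z-H_-(z)+\frac\pi4\Big)\eps^2+O(\eps^{5/2}).
\end{align*}
In particular, the principal parts exist, are analytic on their petals, and satisfy
$$
H^f=H_+-\frac\pi4+i\pi^2,\qquad \pi z-H^{f^{\circ-1}}=H_--\frac\pi4.
$$
\end{theorem}

The expansion in \cite{R2} allows a further term $q_2\eps^{5/2}\log\eps$. Theorem~\ref{main} shows that $q_2=0$ for the germs \eqref{germ}.

The whole proof is in Sections~\ref{two} and~\ref{three}. For completeness, Section~\ref{four} derives the other three theorems of \cite{R2}, on global solutions and on transversality. There we follow the lines of \cite{R2}, but do without formal series and summability theory.

\section{Sectorial solutions of the cohomological equation}\label{two}

\begin{proposition}\label{sol}
For each $z\in V_+$ there is a number $\Psi(z)$ such that
\begin{equation}\label{orbit}
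w_n:=-1/z_n=n+\Psi(z)+O(1/n).
\end{equation}
Equation \eqref{coh} has a unique analytic solution $H_+$ without constant term on $V_+$, and $H_+(z)=-\pi\log z+O(z)$ in subsectors.
\end{proposition}

\begin{proof}
In the coordinate $w=-1/z$, the germ is $F(w)=w+1+O(w^{-2})$. Fix $\theta<\pi$ and put $2\kappa=\cos(\theta/2)$. If $|\arg w|\le\theta$, then $|w+n|\ge2\kappa(|w|+n)$. If also $|w|$ is large, then $|F(v)-v-1|\le\kappa$ whenever $|v|\ge\kappa|w|$. Induction on $n$ gives $|F^{\circ n}(w)-w-n|\le\kappa n$ and
$$
|F^{\circ n}(w)|\ge\kappa(|w|+n).
$$
Thus $\sum_{n\ge0}|z_n|^2=O(|z|)$ as $z\to0$ in subsectors. Every point of $V_+$ has a neighborhood that some iterate maps into the region just considered, so $z_n=O(1/n)$ locally uniformly on $V_+$. Summing $w_{n+1}-w_n-1=O(n^{-2})$ gives \eqref{orbit}.

Let $\eta(z)=z-\Log(f(z)/z)=O(z^2)$. By the above estimates,
$$
H_+(z)=-\pi\log z+\pi\sum_{n\ge0}\eta(z_n)
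$$
is analytic on $V_+$ and equals $-\pi\log z+O(z)$ in subsectors. It satisfies $H_+(z)-H_+(f(z))=\pi\Log(f(z)/z)+\pi\eta(z)=\pi z$. The difference of two solutions without constant term is constant along each orbit and tends to $0$ along it, so it vanishes.
\end{proof}

\section{The directed area. Proof of Theorem~\ref{main}}\label{three}

Fix $z\in V_+$; the implied constants may depend on $f$ and $z$. Let $D$ be the open unit disc, and write $|E|$ for the area of a set $E$.

\begin{proposition}[The directed area as an average of orbit sums]\label{avg}
Put $\nu(u)=(2\eps|\re u|)^{-1/2}$. Then, as $\eps\to0$,
$$
\eps^{-2}A^f(z,\eps)=\int_D\ \sum_{0\le n\le\nu(u)}z_n\ dA(u)+O(\sqrt\eps).
$$
\end{proposition}

\begin{proof}
\emph{Step 1. Projection to the orbit.} The $z_n$ are distinct, since the orbit is not eventually periodic. The inequality $|\eps u|\le|\eps u-d|$ is equivalent to $2\eps\re(u/d)\le1$. Hence, for $u\in D$, the point $z_n$ is a nearest point of the orbit to $z_n+\eps u$ exactly when $u$ lies in
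$$
C_n=\Big\{u\in D:\ \sup_{m\ne n}\re\frac{u}{z_m-z_n}\le\frac1{2\eps}\Big\}.
$$
In the integral defining $A^f$, replace $\zeta$ by its nearest point in the compact set $\{0,z_0,z_1,\dots\}$. This point is unique off countably many lines, and it is within $\eps$ of $\zeta$. So the integral changes by at most $\eps|S_\eps|$.

By \eqref{orbit}, $z_n=-1/n+O(n^{-2})$. The discs with $n\ge\eps^{-1/2}$ therefore lie in a rectangle with sides $O(\sqrt\eps)$ and $O(\eps)$, and there are $O(\eps^{-1/2})$ other discs. Hence $|S_\eps|=O(\eps^{3/2})$, and
\begin{equation}\label{cells}
\eps^{-2}A^f(z,\eps)=\sum_{n\ge0}|C_n|\,z_n+O(\sqrt\eps).
\end{equation}

\emph{Step 2. The cells are almost slices.} Let $n\ge1$, $m\ge0$ and $m\ne n$. Since $(m+1)|m-n|\ge n$, formula \eqref{orbit} gives
$$
\frac{w_m-w_n}{m-n}=1+\frac{O\big(\frac1{m+1}+\frac1n\big)}{|m-n|}=1+O(1/n),
$$
uniformly in $m$. Consequently, again uniformly in $m$,
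\begin{equation}\label{key}
\frac1{z_m-z_n}=\frac{w_n^2}{w_m-w_n}+w_n=\frac{n^2}{m-n}+O(n).
\end{equation}
(This follows for large $n$. For each of the remaining $n$, the left side is bounded in $m$ because $z_n$ is isolated.) The maximum of $\re u/(m-n)$ over $m$ is $|\re u|$, attained at $m=n\pm1$. So the supremum defining $C_n$ differs from $n^2|\re u|$ by at most $Kn$, where $K$ is independent of $n$ and $u\in D$.

We compare $C_n$ with the slice
$$
B_n=\Big\{u\in D:\ n^2|\re u|\le\frac1{2\eps}\Big\}=\{u\in D:\ n\le\nu(u)\}.
$$
For small $\eps$ we have $C_0=B_0=D$. For $n\ge1$, a point $u$ in just one of $C_n$, $B_n$ satisfies
$$
\Big||\re u|-\frac1{2\eps n^2}\Big|\le\frac Kn.
$$
This confines $u$ to two strips of width $2K/n$, and it is impossible in $D$ unless $(1+K)n^2\ge1/(2\eps)$. Replacing each $C_n$ by $B_n$ therefore changes the sum in \eqref{cells} by at most
$$
\sum_{n\ge(2\eps(1+K))^{-1/2}}\frac{8K}{n}\,|z_n|=O(\sqrt\eps).
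$$
Finally, $\sum_n|B_n|z_n$ is the integral in the statement, by Fubini's theorem, which applies since $|B_n|\le2/(\eps n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\nu\ge1$, put $N=\lfloor\nu\rfloor+1$. By \eqref{orbit}, $\log z_N=-\log\nu+i\pi+O(1/\nu)$. Summing \eqref{coh} along the orbit and using Proposition~\ref{sol}, we get
$$
\pi\sum_{0\le n\le\nu}z_n=H_+(z)-H_+(z_N)=H_+(z)+i\pi^2-\pi\log\nu+O(1/\nu).
$$
Insert this in Proposition~\ref{avg}. As $1/\nu(u)\le\sqrt{2\eps}$ on $D$,
$$
\eps^{-2}A^f(z,\eps)=H_+(z)+i\pi^2+\frac\pi2\log\eps+\frac12\int_D\log|2\re u|\,dA(u)+O(\sqrt\eps).
$$
Since $\int_0^{2\pi}\log|2\cos t|\,dt=0$, the last integral equals $2\pi\int_0^1r\log r\,dr=-\pi/2$. This proves the first expansion.

The repelling case follows by symmetry. The germ $f_*(z)=-f^{\circ-1}(-z)$ has the form \eqref{germ} and attracting petal $-V_-$. Let functions $H$ on $V_-$ and $G$ on $-V_-$ be related by
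$$
H(z)=\pi z+G(-z)+i\pi^2.
$$
Then \eqref{coh} for $(f,H)$ at $z$ is equivalent to \eqref{coh} for $(f_*,G)$ at $-f(z)$. Our branches satisfy $\log(-z)=\log z+i\pi$ for $z\in V_-$, so $H$ is without constant term if and only if $G$ is. Proposition~\ref{sol} for $f_*$ now gives the existence and uniqueness of $H_-$. The second expansion follows from the first, because $A^{f^{\circ-1}}(z,\eps)=-A^{f_*}(-z,\eps)$.
\end{proof}

\section{Global solutions and transversality}\label{four}

\subsection{Global solutions and global principal parts}
Let $g=\sum_j\alpha_jz^j$ be a nonzero germ of order $l$. A \emph{global solution} of $H\circ f-H=g$ is a solution of the form $-\alpha_0/z+\alpha_1\log z+R(z)$, with $R\in\C\{z\}$. Put
$$
h(z)=-\frac{\alpha_0}z+\alpha_1\log z\quad(l\le1),\qquad h(z)=\frac{\alpha_l}{l-1}z^{l-1}\quad(l\ge2).
$$

\begin{theorem}[{\cite[Theorem 2]{R2}}]\label{glob}
A global solution exists if and only if $f=\varphi^{-1}\circ h^{-1}(h\circ\varphi+g)$ for some $\varphi\in z+z^2\C\{z\}$, with the branch of $h^{-1}$ that makes the right side tangent to the identity. The solution is then $h\circ\varphi$, uniquely up to a constant.
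\end{theorem}

\begin{proof}
The condition says that $h\circ\varphi$ is a solution, and $h\circ\varphi$ always has the form required of a global one. Conversely, let $H$ be a global solution with $R(0)=0$. We find $\varphi=zv(z)$, $v(0)=1$, such that $H=h\circ\varphi$.

For $l=0$, solve $-\alpha_0/v+\alpha_1z\Log v=-\alpha_0+zR(z)$ by the implicit function theorem at $(z,v)=(0,1)$. For $l=1$, take $v=e^{R/\alpha_1}$. For $l\ge2$, note that $R=az^p+\cdots$ implies $R\circ f-R=pa\,z^{p+1}+\cdots$. So $R$ and $h$ have the same leading term, and we take $v=(R/h)^{1/(l-1)}$. The same computation shows that $f$-invariant germs are constant, which gives uniqueness.
\end{proof}

\begin{theorem}[{\cite[Theorem 3]{R2}}]
The functions $H^f-i\pi^2$ and $\pi z-H^{f^{\circ-1}}$ glue to an analytic germ, after $\pi\log z$ is added on each petal, if and only if $f=\varphi^{-1}(e^z\varphi(z))$ for some $\varphi\in z+z^2\C\{z\}$. In that case
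$$
H^f=-\pi\log\varphi+i\pi^2-\frac\pi4,\qquad H^{f^{\circ-1}}=\pi z+\pi\log\varphi+\frac\pi4.
$$
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, the two functions are $H_\pm-\pi/4$, and they glue exactly when \eqref{coh} has a global solution. Apply Theorem~\ref{glob} with $g=-\pi z$. The solution $-\pi\log\varphi$ has no constant term, so it equals $H_\pm$.
\end{proof}

\subsection{Transversality}
By the proof of Proposition~\ref{sol}, the function $\Psi$ is analytic on $V_+$, satisfies $\Psi\circ f=\Psi+1$, and equals $-1/z+O(z)$ in subsectors. It is the attracting Fatou coordinate. Put $R_\pm=H_\pm/\pi+\log z$. The \emph{$1$-moment} of $f$ is the pair of analytic germs $(g_1,g_2)$ such that, near $0$ in $V_+\cap V_-$,
$$
R_+-R_-=\begin{cases}g_1(e^{2\pi i\Psi}),&\operatorname{Im}z>0,\\-g_2(e^{-2\pi i\Psi}),&\operatorname{Im}z<0.\end{cases}
$$
It is identified with $\big(g_1(bt)+a,\ g_2(t/b)-a\big)$ for all $a\in\C$, $b\in\C^*$.

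\begin{theorem}[{\cite[Theorem 4]{R2}}]
Every pair of analytic germs with $g_1(0)+g_2(0)=0$ is the $1$-moment of a germ analytically conjugate to any given $f$ of the form \eqref{germ}.
\end{theorem}

\begin{proof}
As in \cite{R2}, we construct a right-hand side and use it as a coordinate. In place of the Ramis--Sibuya theorem, we use the classical Cauchy--Heine integral on which it is based.

We may assume $g_1(0)=g_2(0)=0$. For small $r$, let $\Sigma$ be the union of the two closed sectors $|z|\le r$, $|\arg z\mp\pi/2|\le\pi/3$. Put $T=g_1(e^{2\pi i\Psi})$ on the upper one and $T=-g_2(e^{-2\pi i\Psi})$ on the lower one. Then $T\circ f=T$, and $T=O(e^{-c/|z|})$ for some $c>0$. Let $\gamma_+$ and $\gamma_-$ be the right and left halves of $\partial\Sigma$, each running from $-ir$ through $0$ to $ir$. For $0<|z|<r/2$ and $|\arg(\mp z)|<3\pi/4$, set
$$
P_\pm(z)=\frac1{2\pi i}\int_{\gamma_\pm}T(\zeta)\Big(\frac1{\zeta-z}-\frac1\zeta\Big)d\zeta.
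$$
Here $|\zeta-z|/|\zeta|$ is bounded below, so $P_\pm=O(z)$ and $P_\pm'=O(1)$. Cauchy's formula gives $P_+-P_-=T$ on the overlaps. Therefore the two functions
$$
\delta=\Log(f(z)/z)+P_\pm-P_\pm\circ f,
$$
defined for small $z$ with $|\arg(\mp z)|<2\pi/3$, agree on the overlaps and equal $z+O(z^2)$. By the removable singularity theorem, $\delta$ is a germ of a diffeomorphism.

The conjugate $\tilde f=\delta\circ f\circ\delta^{-1}$ again has the form \eqref{germ}, and $\Psi\circ\delta^{-1}$ is its Fatou coordinate up to a constant. The functions $\pi(P_\pm-\log)\circ\delta^{-1}$ solve \eqref{coh} for $\tilde f$ and have no constant term. By the uniqueness argument of Proposition~\ref{sol} and the identity theorem, they coincide with the solutions $H_\pm$ of $\tilde f$. Thus $R_+-R_-=T\circ\delta^{-1}$ for $\tilde f$, and its $1$-moment is $(g_1,g_2)$.
\end{proof}

\end{document}
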